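\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pinf}{1/p^\infty}
\newcommand{\minf}{-1/p^\infty}
\DeclareMathOperator{\Tr}{Tr}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Cautionary example}
\numberwithin{equation}{section}
\begin{document}

\title{The perfectoid Abhyankar lemma by flat descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Andr\'e's perfectoid Abhyankar lemma. A ramified
extension of a perfectoid algebra splits locally, off its discriminant, after a
flat base change that can be written down in Witt coordinates. Its integral
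closure is then recovered by ordinary descent of modules. Neither adic spaces nor
prismatic cohomology are used. The almost purity theorem is not assumed, and
comes out as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

\subsection{}
Tate observed that the finite extensions of a sufficiently ramified $p$-adic field
have arbitrarily small different. Faltings carried this over to higher dimension
\cite{Fa}, and the resulting ``almost algebra'' was developed by Gabber and Ramero
\cite{GR}. The rings to which it applies best are Scholze's perfectoid algebras
\cite{S1}. Let $K$ be a complete, non-discretely valued field of residue
characteristic $p$, and let $0\neq\varpi\in K$ satisfy $|p|\le|\varpi|<1$. A Banach
$K$-algebra $A$ is \emph{perfectoid} if its ring $A^\circ$ of power-bounded elements
is bounded and Frobenius is onto on $A^\circ/\varpi$. The field $K$ itself is always
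assumed perfectoid.

\subsection{}
The almost purity theorem, proved in this generality by Scholze \cite{S1} and
Kedlaya--Liu \cite{KL}, concerns a finite \'etale algebra $B$ over a perfectoid
algebra $A$. It says that $B$ is perfectoid and that $B^\circ$ is almost finite
\'etale over $A^\circ$. On his way to the direct summand conjecture, Andr\'e
\cite{A1} extended it to algebras that ramify along a hypersurface $g=0$.

\subsection{}
Our purpose is to prove Andr\'e's theorem directly. We write $g^{\minf}A^\circ$ for
$\bigcap_n g^{-1/p^n}A^\circ\subset A[1/g]$, and we take $\varpi$ with compatible
$p$-power roots. The terms from almost algebra are recalled in \S\ref{almost}.

\begin{thm}[Andr\'e]\label{main}
Let $A$ be a perfectoid $K$-algebra, and let $g\in A^\circ$ be a non-zero-divisor
given with compatible $p$-power roots. Unless stated otherwise, ``almost'' refers
to the ideal $(\varpi g)^{\pinf}$. Let $B'$ be a finite \'etale $A[1/g]$-algebra.
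\begin{enumerate}
\item Among the perfectoid $K$-algebras that are $A$-subalgebras of $B'$, with
continuous structure map from $A$, there is a largest one, $B$. It satisfies
$B[1/g]=B'$. The ring $B^\circ$ lies in the integral closure of $g^{\minf}A^\circ$
in $B'$, and this inclusion is an almost isomorphism.
\item For every $m\in\N$, $B^\circ/p^m$ is almost finite \'etale over $A^\circ/p^m$.
Moreover $B^\circ[1/g]$ is almost finite \'etale over $A^\circ[1/g]$ with respect to
$\varpi^{\pinf}$.
\item If $B'$ is a faithful $A[1/g]$-module, the trace induces an almost surjection
$B^\circ\to g^{\minf}A^\circ$.
\end{enumerate}
\end{thm}

The case $g=1$ is the almost purity theorem.

\subsection{}
Put $R=A^\circ$, and let $S$ be the integral closure in (1). The proof has three steps.

\smallskip
$i)$ There is a perfectoid $R$-algebra $Q$, faithfully flat modulo $\varpi$, over
which $B'$ is Zariski locally split. It is obtained by adjoining roots of monic
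polynomials. Adjoining a root amounts to solving one equation in Witt vectors, and
modulo $\varpi$ this is a triangular system of monic equations (\S\ref{covers}).

$ii)$ Where $B'$ is split, the integral closure is almost a product of copies of the
base. This is Riemann's extension theorem, which we prove with one explicit linear
form (\S\ref{riem}).

$iii)$ The completed tensor powers of $Q$ are again perfectoid, so $ii)$ applies to
them too. The integral closures over them therefore form a descent datum, and
\emph{$S$ almost commutes with the base change $R\to Q$ modulo $\varpi^m$}
(\S\ref{desc}).

\smallskip
The theorem then reduces to the almost surjectivity of three maps. These can be
tested on the algebra $Q^d$, for which they are surjective.

\subsection{}
Andr\'e applies almost purity on each domain $|g|\ge|\varpi|^j$. He passes to the
limit by a vanishing theorem for $\lim^1$ and a reduction to the Galois case. The
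account in \cite[\S5]{D} also rests on almost purity; see \cite{NS} for a
decompleted variant.

The closest work to ours is that of Bhatt and Scholze \cite[th.~10.9]{BS}, who do
not assume almost purity either. The idea of splitting the extension locally after
a flat perfectoid base change is theirs (it is also exploited in \cite{IN}). To use
it they need an object already known to commute with base change. This is the
perfectoidization, which is a priori a complex. They construct it from derived
prismatic cohomology, compute it by descent for the arc topology, and finally show
that it is a ring. Step $iii)$ replaces all of this by Grothendieck's descent for
modules, applied to the integral closure itself. It is the main point of this paper.

The statements behind $i)$ and $ii)$ are known, and we prove them in full so that no
difficulty is left inside a citation. The first is Andr\'e's flatness lemma
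\cite[\S2.5]{A2}, in the form of \cite[th.~7.14]{BS}; see also \cite[th.~2.3]{Bh} and
\cite[th.~2.3.4]{CS}. Our proof is an elementary version, in Witt coordinates, of
the prismatic envelope argument of \cite{BS}. The second goes back to Scholze
\cite[\S II.3]{S2}, and our proof condenses the computations of \cite[\S4.2]{A1} and
\cite[th.~4.2]{Bh}. From \cite{A1} we also take the construction of $B$ by tilting
and untilting, the classical trace computation of \S\ref{traces}, and a use of
Baire's theorem credited there to Gabber. No result of \cite{A1} or \cite{BS} is
assumed.

\subsection{}
From perfectoid theory we assume only the construction of the tilt and of
Fontaine's map $\theta$, as stated in \S\ref{tilt}. Everything else used is classical
commutative algebra, together with the open mapping theorem.

We do not recover the greater generality of \cite[th.~10.9]{BS}, which allows any
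perfectoid ring and any finitely generated ideal. Nor do we address Andr\'e's
question whether $B^\circ$ itself is almost finite over $A^\circ$ in
characteristic $0$.

\section{Preliminaries on almost algebra and traces.}

Rings are commutative. The letter $\eps$ always denotes a positive element of
$\Z[1/p]$, and $q$ denotes a power of $p$.

\subsection{Almost algebra.}\label{almost}
An element \emph{with roots} of a ring $\Lambda$ is an element $h$ given with a
compatible sequence of $p^n$-th roots, so that $h^\eps$ makes sense. A product of
such elements is given the product roots. A module is \emph{$h$-almost zero} if every
$h^\eps$ kills it. This defines $h$-almost surjections and isomorphisms. The latter
satisfy the two-out-of-three rule and are preserved by tensor products. Note that
\begin{equation}\label{red}
\text{in a reduced $\Lambda$-algebra, $h^nx=0$ implies $h^\eps x=0$ for all $\eps$.}
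\end{equation}

Let $T$ be a $\Lambda$-algebra, with multiplication $\mu:T\otimes_\Lambda T\to T$. For
$\eta\in\Lambda$, consider the following condition.
\begin{quote}
$(E_\eta)$\quad Multiplication by $\eta$ on $T$ factors through a finite free
$\Lambda$-module, and some $v\in T\otimes_\Lambda T$ satisfies $\mu(v)=\eta$ and
$v\cdot\ker\mu=0$.
\end{quote}
The algebra $T$ is \emph{$h$-almost finite \'etale} if $(E_{h^\eps})$ holds for
arbitrarily small $\eps$. This is the usual definition (\cite{GR},
\cite[\S\S1.7--1.8]{A1}) written with elements: the various $h^{-\eps}v$ represent the
idempotent almost element that splits $\mu$. The notion does not change if
$\Lambda$ and $T$ are replaced by $h$-almost isomorphic rings.

\begin{lemma}\label{nak}
Let $\pi\in\Lambda$, and let $\phi:M\to M'$ be a linear map, with $M$ $\pi$-adically
complete and $M'$ $\pi$-adically separated. If $\phi$ is $h$-almost surjective modulo
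$\pi$, then it is $h$-almost surjective.
\end{lemma}

\begin{proof}
The ideal $\fm=\bigcup h^\eps\Lambda$ equals its square, so
$\fm M'=\fm^2M'\subset\phi(M)+\pi\fm M'$. Iterate and sum the resulting series in $M$.
\end{proof}

\subsection{Traces.}\label{traces}
Let $B'$ be a finite \'etale algebra over a ring $\Lambda$. Let
$e\in B'\otimes_\Lambda B'$ be the diagonal idempotent, and let $\tau=\Tr\otimes1$ be
the trace of $B'\otimes_\Lambda B'$ over its second factor. Then
\begin{equation}\label{idem}
\mu(e)=1,\qquad e\cdot\ker\mu=0,\qquad \tau((b\otimes1)e)=b\quad(b\in B'),
\end{equation}
as one checks on split algebras.

Write $B'$ as a direct summand of a finite free $\Lambda$-module. Let $\chi_b$ be the
characteristic polynomial of multiplication by $b$, extended by zero. A square matrix
is integral over a subring $\Lambda_0\subset\Lambda$ if and only if the coefficients of
its characteristic polynomial are \cite[V, \S1, no.~6, prop.~17]{B2}. Hence
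\begin{equation}\label{chi}
\text{$b$ is integral over $\Lambda_0$}\iff
\text{the coefficients of $\chi_b$ are integral over $\Lambda_0$.}
\end{equation}
In particular, traces preserve integrality.

Suppose that $\Lambda_0$ is integrally closed in $\Lambda$. Let $S$ and $S_2$ be its
integral closures in $B'$ and $B'\otimes_\Lambda B'$, and let
$\iota:S\otimes_{\Lambda_0}S\to S_2$ be the natural map. We have
$\Tr(S)\subset\Lambda_0$, $\tau(S_2)\subset S$ and $\mu(S_2)\subset S$.

\begin{lemma}\label{crit}
Let $\eta,\pi\in\Lambda_0$. If $\eta e\in\iota(S\otimes S)+\pi S_2$, then the
$\Lambda_0/\pi$-algebra $S/\pi$ satisfies $(E_{\eta^2})$.
\end{lemma}

\begin{proof}
Let $\eta e\equiv\iota(v)$, with $v=\sum c_k\otimes c'_k$. By \eqref{idem}, modulo $\pi S$,
\[
\mu(v)\equiv\eta,\qquad \eta b\equiv\sum_k\Tr(bc_k)\,c'_k\quad(b\in S).
\]
The second formula factors $\eta$ through a finite free module. For $b\in S$, put
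$z=(b\otimes1-1\otimes b)v$. Then $\iota(z)\in\pi S_2$. Applying the second formula to
the first tensor factor of $z$ gives
\[
\eta z\equiv\sum_k c'_k\otimes\tau\bigl((c_k\otimes1)\iota(z)\bigr)\equiv0
\mod \pi(S\otimes S).
\]
So, modulo $\pi$, the element $\eta v$ kills $\ker\mu$ and satisfies $\mu(\eta v)=\eta^2$.
\end{proof}

\section{Automatic continuity for Banach modules.}

This section is needed only for the word ``largest'' in Theorem \ref{main}. We use
Banach's theorem in the following form: a continuous linear map of Banach spaces whose
image is not meagre is surjective and open \cite[I, \S3, no.~3, th.~1]{B1}.

\subsection{}
Let $A$ be a reduced Banach $K$-algebra, and let $g\in A$ be a non-zero-divisor.

\begin{lemma}\label{baire}
Let $M$ be a Banach $A$-module which is, algebraically, a submodule of $A[1/g]^n$.
For some $k$, multiplication by $g^k$ is a continuous map $M\to A^n$.
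\end{lemma}

\begin{proof}
We first show that \emph{if $c_\nu\in M\cap A^n$ tends to $0$ in $M$ and to $v$ in
$A^n$, then $v=0$.} Suppose $v\ne0$. Let $r\ge0$ be maximal such that some
$d_1,\dots,d_r\in M\cap A^n$ have an $r\times r$ minor $\Delta$ with $\Delta v\ne0$ (the
empty minor is $1$). Let $a$ be a coordinate of $v$ with $a\Delta\ne0$. For every
$c\in M\cap A^n$, the minors of size $r+1$ of $(d_1,\dots,d_r,c)$ are killed by $a$.
Expanding the determinants that border $\Delta$ gives
\[
a\Delta\,c=a\sum_i\ell_i(c)\,d_i,
\]
where the $\ell_i:A^n\to A$ are $A$-linear forms independent of $c$. Take $c=c_\nu$.
The limit in $M$ gives $a\sum\ell_i(v)d_i=0$. The limit in $A^n$ then gives
$a\Delta v=0$. Thus $(a\Delta)^2=0$, a contradiction.

It follows that $V_k=\{(c,v)\in M\times A^n: g^kc=v\}$ is closed. Indeed, if
$(c_\nu,v_\nu)\in V_k$ tends to $(c,v)$, apply the above to $g^{k+l}(c_\nu-c)$, where
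$l\ge0$ is such that $g^{k+l}c\in A^n$. The images of the injections $V_k\to M$ cover
$M$. By Baire's theorem one of them is not meagre, and that injection is then a
homeomorphism.
\end{proof}

\section{Perfectoid algebras and their flat covers.}

We pass to integral models. From now on, ``complete'' (which includes separated) and
``torsion-free'' refer to $\varpi$.

\subsection{Tilting.}\label{tilt}
We take $\varpi$ with roots, and such that $|\varpi|=|p|$ if $K$ has characteristic $0$
\cite[lem.~3.4]{S1}. A $K^\circ$-algebra $Q$ is called \emph{perfectoid} if it is complete
and torsion-free and Frobenius induces a bijection $Q/\varpi^{1/p}\to Q/\varpi$. This
holds for $A^\circ$ when $A$ is a perfectoid $K$-algebra. Such a $Q$ satisfies
\begin{equation}\label{root}
x\in Q[1/\varpi],\quad x^p\in Q\quad\Longrightarrow\quad x\in Q.
\end{equation}
Indeed, if $\varpi^{k/p}x\in Q$ with $k\ge1$, its $p$-th power lies in $\varpi Q$, so
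$\varpi^{(k-1)/p}x\in Q$. In particular $Q$ is reduced, since a nilpotent element is
divisible by every $\varpi^n$.

We use the following standard facts (\cite[lem.~3.4]{S1}, \cite[\S\S3.1--3.2]{BMS}). For
any complete $K^\circ$-algebra $Q$, the set $Q^\flat=\lim_{x\mapsto x^p}Q$ of elements with
roots maps bijectively to the perfect ring $\lim_{x\mapsto x^p}Q/\varpi$. There is a
functorial ring map $\theta:W(Q^\flat)\to Q$ sending a Teichm\"uller element $[x]$ to the
first term of $x$. It is surjective if $Q$ is perfectoid. Let $t\in K^{\circ\flat}$
correspond to $\varpi$. For $Q=K^\circ$, the kernel of $\theta$ has a generator of the form
\[
\xi=p-[t]w,\qquad w\in W(K^{\circ\flat}),
\]
with $w=0$ in characteristic $p$.

For a perfect $K^{\circ\flat}$-algebra $C$ without $t$-torsion, let $C^\sharp$ be the
completion of the $K^\circ$-algebra $W(C)/\xi$.

\begin{lemma}\label{untilt}
\begin{enumerate}
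\item $C^\sharp$ is perfectoid, and $C^\sharp/\varpi=C/t$.
\item Let $Q$ be a complete torsion-free $K^\circ$-algebra satisfying \eqref{root}. Then
$\theta:(Q^\flat)^\sharp\to Q$ is injective, with torsion-free cokernel. It is bijective if
$Q$ is perfectoid.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $W(C)/(\xi,[t])=W(C)/(p,[t])=C/t$, and Frobenius $C/t^{1/p}\to C/t$ is bijective.
The sequence $(p,[t])$ is regular on $W(C)$, hence so are $([t],p)$ and $([t],\xi)$.
Therefore $W(C)/\xi$ is torsion-free, and so is its completion.

(2) The ring $Q^\flat$ has no $t$-torsion. If $(x_n)\in Q^\flat$ has $x_0\in\varpi Q$, then
$x_n\in\varpi^{1/p^n}Q$ by \eqref{root}, so $t$ divides $(x_n)$. Thus $\theta$ is injective
modulo $\varpi$, which gives the first assertion. The second follows since $\theta$ is then
surjective.
\end{proof}

\subsection{Quotients.}

\begin{lemma}\label{quot}
Let $Q$ be perfectoid, and let $a_i,b_i\in Q$ be elements with roots. Put
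$E=Q/(a_i^\eps-b_i^\eps)_{i,\eps}$. There is a map from $E$ to a perfectoid
$K^\circ$-algebra $Q'$ such that each $E/\varpi^m\to Q'/\varpi^m$ is surjective, with
$\varpi$-almost zero kernel.
\end{lemma}

\begin{proof}
The same relations define a perfect quotient $C$ of $Q^\flat$, and $E/\varpi=C/t$. By
\eqref{red}, the $t$-power torsion $I\subset C$ is killed by every $t^\eps$, and $C/I$ is
perfect. Take $Q'=(C/I)^\sharp$. The map $Q=(Q^\flat)^\sharp\to Q'$ factors through $E$, and
the assertion holds for $m=1$. Surjectivity for all $m$ follows.

Let $x\in E$ map into $\varpi^{m+1}Q'$. By induction $\varpi^\eps x=\varpi^my$ for some
$y\in E$. As $Q'$ is torsion-free, $y$ maps into $\varpi Q'$. Hence
$\varpi^{2\eps}x\in\varpi^{m+1}E$.
\end{proof}

\begin{cor}\label{local}
Let $Q$ be perfectoid, and let $f,h_1,\dots,h_r\in Q$ be elements with roots, such that a
power of $f$ lies in $(h_1,\dots,h_r)$. A $Q/\varpi^m$-module which is $h_i$-almost zero for
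every $i$ is $\varpi f$-almost zero.
\end{cor}

\begin{proof}
Apply the lemma with $a_i=h_i$ and $b_i=0$. In the reduced ring $Q'$ the element $f^\eps$ is
nilpotent, hence zero. So $(\varpi f)^\eps=0$ in $E/\varpi^m$, and the given module is a module
over this ring.
\end{proof}

\subsection{Flat covers.}\label{covers}
A \emph{cover} is a map $Q\to Q'$ of perfectoid $K^\circ$-algebras which is faithfully flat
modulo $\varpi$. Both rings being torsion-free, the local flatness criterion shows that it is
faithfully flat modulo every $\varpi^m$.

\begin{prop}[Andr\'e's flatness lemma]\label{flat}
Let $Q$ be perfectoid, and let $P\in Q[X]$ be monic of degree $d\ge1$. In some cover of $Q$,
the polynomial $P$ vanishes at an element with roots.
\end{prop}

\begin{proof}
Lift $P$ to a monic $\tilde P\in W(Q^\flat)[X]$. We solve the equation
\begin{equation}\label{witt}
\tilde P([x])=\xi y,\qquad\text{that is,}\qquad \tilde P([x])+[t]wy=py,
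\end{equation}
universally. Let $\Lambda=Q^\flat[x,y_1,y_2,\dots]$ be a polynomial ring, and let
$y=(y_1,y_2,\dots)\in W(\Lambda)$. Then $py=(0,y_1^p,y_2^p,\dots)$. Let $(z_0,z_1,\dots)$ be
the Witt coordinates of $\tilde P([x])+[t]wy$, and put
\[
\Phi_0=z_0,\qquad\Phi_n=y_n^p-z_n\quad(n\ge1),\qquad D=\Lambda/(\Phi_0,\Phi_1,\dots).
\]
Equation \eqref{witt} holds in $W(D)$.

Modulo $t$, each $z_n$ is a polynomial in $x$ alone, and $z_0$ is monic of degree $d$. Let
$\alpha$ range over the monomials $x^{a_0}\prod y_n^{a_n}$ with $a_0<d$ and $a_n<p$ for
$n\ge1$. Let $\beta$ range over all monomials in the $\Phi_n$. By Euclidean division, the
products $\alpha\beta$ form a basis of $\Lambda/t$ over $Q^\flat/t$. As $\Lambda$ has no
$t$-torsion, they form a basis of $\Lambda/t^m$ over $Q^\flat/t^m$ for every $m$. The ideal
of the $\Phi_n$ is spanned by those with $\beta\ne1$. So $D/t^m$ is free on the $\alpha$.

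The $t$-adic completion $\hat D$ is thus the completion of a free $Q^\flat$-module, and has no
$t$-torsion. Neither has its perfection $C=\varinjlim_{x\mapsto x^p}\hat D$. The map
$Q^\flat/t\to C/t$ is the colimit, along Frobenius, of the faithfully flat maps
$Q^\flat/t^q\to D/t^q$. Hence $Q\to C^\sharp$ is a cover. By \eqref{witt}, $P$ vanishes at the
image of $[x]$, which has the roots $[x^{1/q}]$.
\end{proof}

By iteration, any finite set of monic polynomials splits into linear factors in some cover.
Taking $P=X-u$, we can also provide finitely many given elements $u$ with roots.

\section{Riemann's extension theorem.}\label{riem}

A function which is bounded off the hypersurface $h=0$ should extend across it. In the
perfectoid setting this holds after multiplication by any $h^\eps$.

\subsection{}\label{ideal}
Let $Q$ be perfectoid, let $u\in Q$ be an element with roots, and put $h=\varpi u$. We allow
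$h$ to be a zero-divisor. Consider the ring
\[
h^{\minf}Q=\{x\in Q[1/h]:\ h^\eps x\text{ comes from $Q$ for all }\eps\}.
\]
By \eqref{red}, $Q\to h^{\minf}Q$ is an $h$-almost isomorphism, and the ideal
$\bigcup h^\eps Q$ injects into $Q[1/h]$. For $x\in h^{\minf}Q$, we regard $h^\eps x$ as an
element of this ideal.

The ring $h^{\minf}Q$ is complete. It is separated because $x\mapsto hx$ embeds it in $Q$. A
series $\sum\varpi^kx_k$ converges in it to $h^{-\eps}\sum\varpi^k(h^\eps x_k)$, where the last
sum is taken in $Q$; this element does not depend on $\eps$.

\begin{thm}\label{riemann}
The ring $h^{\minf}Q$ is integrally closed in $Q[1/h]$.
\end{thm}

\begin{proof}
Let $x\in Q[1/h]$ be integral over $h^{\minf}Q$. There is an $N$ such that $h^Nx^n$ comes from
$Q$ for all $n$. Let $a\in Q$ represent $h^Nx$, and fix $\eps$. We claim that
\begin{equation}\label{approx}
h^{3\eps}a\in h^NQ+\varpi^mQ\qquad\text{for all }m.
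\end{equation}
Choose an integer $j\ge m/\eps$. The completion $Q\langle U^{\pinf}\rangle$ of $Q[U^{\pinf}]$ is
perfectoid. Let $E\to Q'$ be given by Lemma \ref{quot} for
\[
E=Q\langle U^{\pinf}\rangle/(h^sU^s-\varpi^{js})_{s\in\Z[1/p],\,s>0}.
\]
In $Q'$ the element $h$ divides $\varpi^j$. So $x$ has an image in $Q'[1/\varpi]$, and
$\varpi^{jN}x^q\in Q'$ for all $q$. By \eqref{root}, $\varpi^\eps x\in Q'$, that is,
$\varpi^\eps a\in h^NQ'$. Hence
\begin{equation}\label{inE}
\varpi^{2\eps}a\in h^NE+\varpi^mE.
\end{equation}
Now define a $Q$-linear form $\rho:E/\varpi^m\to Q/\varpi^m$ by
\[
\rho(U^r)=h^{\eps-r}\varpi^{jr}\quad(0\le r\le\eps),\qquad\rho(U^r)=0\quad(r>\eps).
\]
It is well defined, because it kills each $h^sU^{r+s}-\varpi^{js}U^r$. Indeed, if $r+s\le\eps$
the two terms have the same image. If $r+s>\eps$ both have image zero, since $j(r+s)\ge m$. As
$\rho(1)=h^\eps$, applying $\rho$ to \eqref{inE} proves \eqref{approx}.

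Write $h^{3\eps}a\equiv h^Nc_m$ modulo $\varpi^m$, and take $q\ge N/\eps$. Then
\[
\bigl(h^\eps(c_{m+1}-c_m)\bigr)^q\in h^N(c_{m+1}-c_m)Q\subset\varpi^mQ.
\]
By \eqref{root}, $h^\eps(c_{m+1}-c_m)\in\varpi^{m/q}Q$. So $h^\eps c_m$ has a limit $c\in Q$, and
$h^{4\eps}a=h^Nc$. Thus $h^{4\eps}x$ comes from $Q$.
\end{proof}

\section{The perfectoid Abhyankar lemma.}

Let $A$, $g$, $B'$ be as in Theorem \ref{main}. Put
\[
R=A^\circ,\qquad f=\varpi g,\qquad\fm=\bigcup f^\eps R,
\]
so that $R[1/f]=A[1/g]$. ``Almost'' now means $f$-almost, which is the same as
$\varpi f$-almost.

\subsection{Integral closures.}\label{closures}
For a perfectoid $R$-algebra $Q$, put $Q_*=f^{\minf}Q$ and $B'_Q=B'\otimes_RQ$. Let $S(Q)$ be the
integral closure of $Q_*$ in $B'_Q$. It is functorial in $Q$. Put $S=S(R)$.

We have $R_*=g^{\minf}A^\circ$. Indeed, if $y\in A$ satisfies $\varpi^\eps y\in A^\circ$ for all
$\eps$, then all its powers lie in $\varpi^{-1}A^\circ$, so $y\in A^\circ$. Thus $S$ is the integral
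closure in Theorem \ref{main}.

Since $S[1/f]=B'$, we can fix an expression $f^Ne=\sum_{j=1}^nb_j\otimes b'_j$ with $N\ge1$ and
$b_j,b'_j\in S$. By \eqref{idem}, on $B'$ and on any base change of it,
\begin{equation}\label{dual}
f^Nb=\sum_j\Tr(bb_j)\,b'_j.
\end{equation}

\begin{lemma}\label{S}
\begin{enumerate}
\item An element $b\in B'_Q$ lies in $S(Q)$ if and only if $\chi_b\in Q_*[X]$. In particular
$\Tr S(Q)\subset Q_*$.
\item If for some $k$ one has $f^kb^r\in S(Q)$ for all $r\ge1$, then $b\in S(Q)$.
\item $S(Q)$ is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from \eqref{chi} and Theorem \ref{riemann}.

(2) The element $f^{k/q}b$ lies in $S(Q)$, because its $q$-th power does. So the $i$-th
coefficient of $\chi_b$, counted from the top, lies in $f^{-ik/q}Q_*$ for all $q$. Hence it lies
in $Q_*$.

(3) By \eqref{dual}, multiplication by $f^N$ on $S(Q)$, which is injective, factors through the
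complete module $Q_*^n$. So $S(Q)$ is separated, and $f^N$ turns Cauchy sequences into convergent
ones. Let $s_m\in S(Q)$ satisfy $s_{m+1}-s_m\in\varpi^mS(Q)$. Define $s\in B'_Q$ by
$f^Ns=\lim f^Ns_m$. For $r\ge1$, the sequence $f^Ns_m^r$ also converges in $S(Q)$. Its limit is
$f^Ns^r$, as one sees on multiplying by $f^{N(r-1)}$. By (2), $s\in S(Q)$. The same argument for
the sequence $\varpi^{-k}(s_{k+m}-s_k)$ gives $s-s_k\in\varpi^kS(Q)$.
\end{proof}

\subsection{Splitting.}\label{splitting}

\begin{lemma}\label{split}
Let $Q$ be a perfectoid $R$-algebra, let $u\in Q$ be an element with roots, and put $h=fu$. An
isomorphism of $Q[1/h]$-algebras $B'_Q[1/h]\cong Q[1/h]^d$ induces an $h$-almost isomorphism
\[
S(Q)\longrightarrow(h^{\minf}Q)^d.
\]
\end{lemma}

\begin{proof}
Let $\sigma=(\sigma_1,\dots,\sigma_d):B'_Q\to Q[1/h]^d$ be the localization map. By Theorem
\ref{riemann} it sends $S(Q)$ into $(h^{\minf}Q)^d$. The ring $B'_Q$ is \'etale over a reduced
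ring, hence reduced. So $\ker\sigma$ is $h$-almost zero by \eqref{red}.

By \eqref{dual}, the $k$-th basic idempotent of $Q[1/h]^d$ is
\[
\mathbf 1_k=f^{-N}\sum_j\sigma_k(b_j)\,\sigma(b'_j).
\]
Each $h^\eps\sigma_k(b_j)$ comes from $Q$, so $h^\eps\mathbf 1_k=\sigma(z)$ for some $z\in B'_Q$.
Then $z^2-h^\eps z$ lies in $\ker\sigma$. Hence $z'=h^\eps z$ satisfies $z'^2=h^{2\eps}z'$. So
$z'\in S(Q)$, and $\sigma(z')=h^{2\eps}\mathbf 1_k$.
\end{proof}

\begin{lemma}\label{datum}
There exist a cover $R\to Q$ and elements with roots $u_1,\dots,u_r\in Q$ such that, with
$h_i=fu_i$,
\begin{equation}\label{sd}
f\in\sqrt{(h_1,\dots,h_r)}\qquad\text{and}\qquad B'_Q[1/h_i]\cong Q[1/h_i]^{d_i}\ \text{ for all }i.
\end{equation}
If $B'$ is faithful, we may take all $d_i\ge1$.
\end{lemma}

\begin{proof}
The residue fields of $R[1/f]$ are infinite, so each fibre of $B'$ has a primitive element.
By Nakayama's lemma and quasi-compactness, there are $u_1,\dots,u_r\in R$ generating the unit ideal
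of $R[1/f]$, with $B'[1/u_i]\cong R[1/fu_i][X]/(P_i)$. Here $P_i$ is monic, and its degree $d_i$ is
the rank of $B'$ at some point. After rescaling $X$ by a power of $fu_i$, we may take $P_i\in R[X]$.

By Proposition \ref{flat} there is a cover $Q$ in which the $P_i$ split and the $u_i$ have roots.
Since $B'$ is \'etale, the differences of the zeros of $P_i$ are units of $Q[1/h_i]$. The Chinese
remainder theorem gives \eqref{sd}.
\end{proof}

\subsection{Descent.}\label{desc}
We recall Grothendieck's theorem \cite[VIII, \S1]{SGA1}. Let $\Lambda\to\Lambda'$ be faithfully
flat. Then $\Lambda$ is the equalizer of $\Lambda'\rightrightarrows\Lambda'\otimes_\Lambda\Lambda'$.
Let $M^\bullet$ be a descent datum, that is, a cosimplicial module over the tensor powers of
$\Lambda'$ whose transition maps become isomorphisms after extension of scalars. Then the equalizer
$H$ of $M^0\rightrightarrows M^1$ satisfies $H\otimes_\Lambda\Lambda'\cong M^0$.

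\begin{thm}\label{bc}
Let $R\to Q$ be a cover satisfying \eqref{sd}. The map $S\otimes_RQ\to S(Q)$ is an almost
isomorphism modulo every $\varpi^m$.
\end{thm}

\begin{proof}
Let $Q^{(a)}$ be the completed tensor product of $a+1$ copies of $Q$ over $R$, so that $Q^{(0)}=Q$.
Each $Q^{(a)}/\varpi^m$ is flat over $R/\varpi^m$. So an element of $Q^{(a)}$ killed by $\varpi$ is
divisible by every $\varpi^{m-1}$, and is zero. Frobenius $Q^{(a)}/\varpi^{1/p}\to Q^{(a)}/\varpi$ is a
tensor product of bijections. Thus \emph{$Q^{(a)}$ is perfectoid}. Let $H_m$ be the equalizer of
\[
S(Q)/\varpi^m\rightrightarrows S(Q^{(1)})/\varpi^m.
\]

\smallskip
$a)$ \emph{$S$ is the equalizer of $S(Q)\rightrightarrows S(Q^{(1)})$.} By descent modulo $\varpi^m$
and passage to the limit, $R$ is the equalizer of $Q\rightrightarrows Q^{(1)}$. As $B'$ is flat over
$R$, it is the equalizer of $B'_Q\rightrightarrows B'_{Q^{(1)}}$. By Lemma \ref{S}(1), it remains to
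see that $R[1/f]\cap Q_*=R_*$. Let $x$ lie in this intersection. The two images of
$f^\eps x\in\fm Q$ in $\fm Q^{(1)}$ agree after inverting $f$. They are therefore equal
(\S\ref{ideal}), and $f^\eps x\in R$.

Since the $S(Q^{(a)})$ are complete and torsion-free, it follows that $S=\lim H_m$ and that
$S/\varpi^m\to H_m$ is injective.

\smallskip
$b)$ \emph{The modules $\fm\otimes_RS(Q^{(a)})/\varpi^m$ form a descent datum.} Take a transition map
$Q^{(a)}\to Q^{(b)}$, and regard it as a map of $Q$-algebras through one factor of $Q^{(a)}$. Consider
\[
S(Q^{(a)})\otimes_{Q^{(a)}}Q^{(b)}\longrightarrow S(Q^{(b)}).
\]
Apply Lemma \ref{split} to both rings, with the splittings induced by \eqref{sd}. Up to $h_i$-almost
isomorphisms, it identifies this map with the identity of $(Q^{(b)})^{d_i}$. So the map is an
$h_i$-almost isomorphism for each $i$. By Corollary \ref{local}, it is an almost isomorphism modulo
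$\varpi^m$.

The ideal $\fm$ is flat, being the increasing union of the free modules $f^\eps R$, and $\fm^2=\fm$.
Hence $\fm\otimes_R-$ turns almost isomorphisms into isomorphisms. This proves $b)$.

\smallskip
$c)$ By flatness of $\fm$, the equalizer of this descent datum is $\fm\otimes_RH_m$. Descent along
$R/\varpi^m\to Q/\varpi^m$ gives
\begin{equation}\label{eff}
(\fm\otimes_RH_m)\otimes_RQ\ \cong\ \fm\otimes_RS(Q)/\varpi^m.
\end{equation}
In particular $H_m\otimes_RQ\to S(Q)/\varpi^m$ is an almost isomorphism.

As $m$ varies, the right sides of \eqref{eff} have surjective transition maps. By faithful flatness,
so have the modules $\fm\otimes_RH_m$. Every element of $\fm H_m$ therefore lifts to
$\lim_k H_k=S$. Together with $a)$, this shows that $S/\varpi^m\to H_m$ is an almost isomorphism.
\end{proof}

\begin{ex}
It is not enough that $Q$ be flat, normal, and split $B'$. The ring $Q=\Z_p[\sqrt p\,]$ has these
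properties for $R=\Z_p$ and $B'=Q[1/p]$, and yet $S\otimes_RQ\ne Q^2$. The diagonal idempotent does
not lie in $Q\otimes_RQ$, so $b)$ fails. The proof depends on Theorem \ref{riemann} holding for the
tensor powers of $Q$ as well as for $Q$.
\end{ex}

Let $S_2$ be the integral closure of $R_*$ in $B'\otimes_{R[1/f]}B'$, as in \S\ref{traces}.

\begin{cor}\label{three}
The following maps are almost surjective:
\begin{enumerate}
\item[(a)] Frobenius on $S/\varpi$;
\item[(b)] $S\otimes_RS\to S_2/\varpi^m$, for every $m$;
\item[(c)] $\Tr:S\to R_*/\varpi$, if $B'$ is faithful.
\end{enumerate}
\end{cor}

\begin{proof}
Take $Q$ as in Lemma \ref{datum}. Each cokernel $L$ is a module over some $R/\varpi^m$. By faithful
flatness and Corollary \ref{local}, it suffices to show that $L\otimes_RQ$ is $h_i$-almost zero for
each $i$. In case (a), Frobenius is onto on $R/\varpi$ and $Q/\varpi$. So its image in $S/\varpi$ is
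indeed a submodule, and $L\otimes_RQ$ is the cokernel of Frobenius on $(S\otimes_RQ)/\varpi$.

Put $d=d_i$. By Theorem \ref{bc} and Lemma \ref{split}, the algebra maps
\[
S\otimes_RQ\longrightarrow(h_i^{\minf}Q)^d\longleftarrow Q^d
\]
are $h_i$-almost isomorphisms modulo $\varpi^m$. The same holds for $S_2$ and $Q^d\otimes_QQ^d$,
because \eqref{sd} passes to $B'\otimes B'$. The three maps thus become, up to $h_i$-almost
isomorphisms, Frobenius on $(Q/\varpi)^d$, the identity of $(Q/\varpi^m)^{d^2}$, and the sum
$(Q/\varpi)^d\to Q/\varpi$ with $d\ge1$. These are surjective.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}\label{end}

$(1)$ The ring $S$ is complete, torsion-free and integrally closed in $S[1/\varpi]$. By Lemma
\ref{untilt}, $S^\natural=(S^\flat)^\sharp$ is a perfectoid subring of $S$, and $S/S^\natural$ is
torsion-free. By functoriality of $\theta$, every map from a perfectoid $K^\circ$-algebra to $S$ lands
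in $S^\natural$. In particular $S^\natural$ is an $R$-algebra.

By Corollary \ref{three}(a), Frobenius maps $\fm(S/\varpi)$ onto itself: if $f^{p\eps}s=y^p$, then
$f^{2p\eps}s=(f^\eps y)^p$. So every element of $\fm(S/\varpi)$ lifts to $S^\flat$. By Lemma
\ref{nak}, the inclusion $S^\natural\subset S$ is an almost isomorphism.

Let $B=S^\natural[1/\varpi]$ be the Banach $K$-algebra in which $S^\natural$ is open and bounded. By
Lemma \ref{S}(2), its power-bounded elements lie in $S\cap B=S^\natural$. Hence $B^\circ=S^\natural$,
the algebra $B$ is perfectoid, the map $A\to B$ is continuous, and $B[1/g]=S[1/f]=B'$.

Let $C\subset B'$ be another perfectoid $K$-algebra as in (1). By \eqref{dual}, the map
$c\mapsto(\Tr(cb_j))_j$ embeds $C$ in $A[1/g]^n$. As $C^\circ$ is bounded, Lemma \ref{baire} shows
that this map sends $f^kC^\circ$ into $R^n$ for some $k$. So $f^{k+N}C^\circ\subset S$, and
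$C^\circ\subset S$ by Lemma \ref{S}(2). Since $C^\circ$ is perfectoid, it lies in
$S^\natural=B^\circ$. Thus $C\subset B$, and the inclusion is continuous.

\smallskip
$(2)$ By (1), we may replace $A^\circ\to B^\circ$ by $R_*\to S$. We apply Lemma \ref{crit} with
$\Lambda_0=R_*$.

If $K$ has characteristic $0$, take $\pi=p^m$ and $\eta=f^\eps$. The hypothesis of the lemma is given
by Corollary \ref{three}(b), since $|\varpi|=|p|$.

If $K$ has characteristic $p$, take $\pi=0$ and $\eta=f^{N/q}$. The algebras $B'$ and $B'\otimes B'$
are \'etale over a perfect ring, hence perfect. So
$f^{N/q}e=\sum b_j^{1/q}\otimes(b'_j)^{1/q}$, and all these roots lie in $S$.

For the assertion about $B^\circ[1/g]$, use Corollary \ref{three}(b) to write
$f^\eps e=\iota(v)+\varpi^Nz$ with $z\in S_2$. By \eqref{dual},
\[
g^Nf^\eps e=g^N\iota(v)+f^Nz=g^N\iota(v)+\sum_jb'_j\otimes\tau\bigl((b_j\otimes1)z\bigr)
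\in\iota(S\otimes S).
\]
So the lemma applies with $\pi=0$ and $\eta=g^Nf^\eps$. Once $g$ is inverted, $\eta$ is a unit times
$\varpi^\eps$.

\smallskip
$(3)$ By Corollary \ref{three}(c) and Lemma \ref{nak}, $\Tr:S\to R_*$ is almost surjective. So is its
restriction to $B^\circ$, which contains $\fm S$. \qed

\section*{Index of symbols}

\noindent $(E_\eta)$, $\mu$ \dotfill \ref{almost}

\noindent $e$, $\tau$, $\chi_b$, $\iota$, $S_2$ \dotfill \ref{traces}

\noindent $t$, $\xi$, $\theta$, $(\;)^\flat$, $(\;)^\sharp$ \dotfill \ref{tilt}

\noindent $h^{\minf}(\;)$ \dotfill \ref{ideal}

\noindent $Q_*$, $S(Q)$, $S$, $b_j$, $b'_j$ \dotfill \ref{closures}

\noindent $h_i$, $d_i$ \dotfill \ref{splitting}

\noindent $Q^{(a)}$ \dotfill \ref{desc}

\noindent $S^\natural$ \dotfill \ref{end}

\begin{thebibliography}{SGA1}

\bibitem[A1]{A1} Y. Andr\'e, \emph{Le lemme d'Abhyankar perfecto\"{\i}de}, Publ. Math. IH\'ES
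\textbf{127} (2018), 1--70. Section numbers refer to arXiv:1609.00320.

\bibitem[A2]{A2} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES
\textbf{127} (2018), 71--93.

\bibitem[Bh]{Bh} B. Bhatt, \emph{On the direct summand conjecture and its derived variant},
Invent. Math. \textbf{212} (2018), 297--317.

\bibitem[BMS]{BMS} B. Bhatt, M. Morrow, P. Scholze, \emph{Integral $p$-adic Hodge theory},
Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem[BS]{BS} B. Bhatt, P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math.
\textbf{196} (2022), 1135--1275.

\bibitem[B1]{B1} N. Bourbaki, \emph{Espaces vectoriels topologiques}, ch. I--V.

\bibitem[B2]{B2} N. Bourbaki, \emph{Alg\`ebre commutative}, ch. V--VII.

\bibitem[\v{C}S]{CS} K. \v{C}esnavi\v{c}ius, P. Scholze, \emph{Purity for flat cohomology},
Ann. of Math. \textbf{199} (2024), 51--180.

\bibitem[D]{D} G. Dospinescu, \emph{La conjecture du facteur direct (d'apr\`es Y. Andr\'e et
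B. Bhatt)}, S\'em. Bourbaki, exp. 1201, arXiv:2302.00955.

\bibitem[Fa]{Fa} G. Faltings, \emph{Almost \'etale extensions}, Ast\'erisque \textbf{279} (2002),
185--270.

\bibitem[GR]{GR} O. Gabber, L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math.
\textbf{1800}, Springer, 2003.

\bibitem[IN]{IN} R. Ishizuka, L. Navarro Chafloque, \emph{On perfectoidization of finite algebras
over a perfectoid ring}, arXiv:2606.12229.

\bibitem[KL]{KL} K. Kedlaya, R. Liu, \emph{Relative $p$-adic Hodge theory: foundations},
Ast\'erisque \textbf{371} (2015).

\bibitem[NS]{NS} K. Nakazato, K. Shimomoto, \emph{A variant of perfectoid Abhyankar's lemma and
almost Cohen--Macaulay algebras}, arXiv:2002.03512.

\bibitem[S1]{S1} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012),
245--313.

\bibitem[S2]{S2} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties},
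Ann. of Math. \textbf{182} (2015), 945--1066.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental},
Lecture Notes in Math. \textbf{224}, Springer, 1971.

\end{thebibliography}

\end{document}
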